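\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, tikz, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\bd}{bd}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{A short proof for the planar Tur\'an number\\ of the $7$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{planar Tur\'an number} $\ex_{\cP}(n,H)$ is the largest size of an $H$-free planar graph of order $n$.
Shi, Walsh, and Yu proved that $\ex_{\cP}(n,C_7)\le \frac{18n}{7}-\frac{48}{7}$ whenever $n>38$, and that this bound is attained infinitely often.
We give a short, self-contained proof of their theorem.
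It replaces the classification of triangular-blocks, and the estimates for the individual blocks, by one inequality for connected sets of short faces.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$.
The question of how many edges an $H$-free graph on $n$ vertices can have goes back to Tur\'an \cite{Turan}.
Dowden \cite{Dowden} asked it for planar graphs, where the answer is called the \emph{planar Tur\'an number} and is written $\ex_{\cP}(n,H)$.
Much of the work on this function concerns the cycle $C_\ell$ of length $\ell$.
Bounds that are tight for infinitely many $n$ were found by Dowden for $\ell\in\{4,5\}$, and by Ghosh, Gy\H ori, Martin, Paulos, and Xiao \cite{GGMPX} for $\ell=6$.

For $\ell\ge 7$ and large $n$, Ghosh et al.\ proposed the bound $\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}$.
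Cranston, Lidick\'y, Liu, and Shantanam \cite{CLLS} showed that it fails when $\ell\ge 11$.
The case $\ell=7$ was settled by Shi, Walsh, and Yu \cite{SWY} in the following form, and independently by Gy\H ori, Li, and Zhou \cite{GLZ} for $n\ge 60$.

\begin{theorem}[\cite{SWY}] \label{main}
Every $C_7$-free planar graph on $n>38$ vertices has at most $\frac{18}{7}n-\frac{48}{7}$ edges, and for infinitely many $n$ some such graph has exactly this many.
\end{theorem}

The purpose of this paper is to give a simpler proof.
As noted in \cite{SWY}, the range of $n$ cannot be extended: $k$ copies of $K_4$ sharing one edge have $n=2k+2$ vertices and $\frac{5n-8}{2}$ edges, which is too many when $n=38$.

The graphs attaining the bound come from the substitution construction of \cite{GGMPX,CLLS}.
We include a version of it, using octahedra as in \cite{GLZ}.
Let $J_0=C_8$.
Suppose that $J_k$ is a plane graph of girth $8$ and maximum degree at most $3$, having a facial $8$-cycle with at most three vertices of degree $3$.
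Some two opposite vertices of this cycle have degree $2$; join them through the face by a new path of length $4$ to get $J_{k+1}$.
They were at distance $4$, so the girth is still $8$, and one of the two new faces again has at most three vertices of degree $3$.
Thus $J_k$ exists for all $k$, with $8+3k$ vertices and $8+4k$ edges.
Take a plane octahedron for each vertex of $J_k$.
For each edge of $J_k$, identify an outer vertex of the octahedron at one end with an outer vertex of the octahedron at the other, using no vertex twice.
The result is planar.
It is $C_7$-free, because a cycle not contained in one octahedron follows a closed trail of $J_k$ and so has at least eight vertices.
It has $n=40+14k$ vertices and $96+36k=\frac{18n-48}{7}$ edges.

For the upper bound we prove a statement that accommodates both families of examples, and can therefore be used in an induction.
Writing $x^+=\max\{x,0\}$, let
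$$\beta(n)=\max\Bigl\{\frac{5n-8}{2},\ \frac{18n-48}{7}\Bigr\}=\frac{5n}{2}-4+\frac{(n-40)^+}{14}.$$
Call a graph \emph{exceptional} if it is a planar triangulation on five or six vertices.

\begin{theorem} \label{main good}
Every $2$-connected $C_7$-free planar graph on $n$ vertices is exceptional or has at most $\beta(n)$ edges.
\end{theorem}

The proofs in \cite{SWY} and \cite{GLZ} divide the graph into the triangular-blocks of \cite{GGMPX}, and their main task is to go through the possible blocks and the ways in which other faces can meet each of them.
We keep three ideas from these papers.
The first is to distribute $24f-17e+6n$ among edge-disjoint subgraphs that share their junction vertices, which is the adaptation in \cite{SWY} of the method of \cite{GGMPX}.
The second, used in both \cite{SWY} and \cite{GLZ}, is to shortcut a long face that runs along two sides of a triangle.
The third is to group adjacent short faces: our clusters are essentially the small block sets and large triangular blocks of \cite{GLZ}.
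The new ingredient is Lemma \ref{lem:key}, an inequality that treats all clusters at once.
If a cluster violates it, then a minimal violating subset consists of triangles and $4$-faces that are almost entirely surrounded by one another, and this is easy to rule out.
No list of blocks or clusters is needed, and we use only textbook facts about planar graphs.

All graphs are finite and simple.
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$.
The length of a path is its number of edges.
In a $2$-connected plane graph we identify a face $F$ with the cycle bounding it, so that $|F|$ is its length.
Two faces are \emph{adjacent} if they share an edge.

\section{Proof Strategy and Clusters} \label{sec:strategy}

Throughout Sections \ref{sec:strategy}--\ref{sec:2-connected}, $G$ is a counterexample to Theorem \ref{main good} with as few vertices as possible, drawn in the plane with $n$ vertices, $e$ edges, and $f$ faces.
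Thus $e>\beta(n)$.
Since $3m-6\le\beta(m)$ for $m\in\{3,4\}$ and $3m-7\le\beta(m)$ for $m\in\{5,6\}$, we have $n\ge 7$.
The minimality of $G$ is used only in the next lemma.

\begin{lemma} \label{lem:reductions}
\leavevmode
\begin{enumerate}[$(i)$]
\item Let $S$ be a set of one or two vertices whose neighbors outside $S$ are pairwise adjacent. If at most $\frac52|S|$ edges meet $S$, then $G-S$ is exceptional.
\item If a face $F$ has a chord, then some edge of $F$ lies in an exceptional subgraph of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G=G_1\cup G_2$, where $G_1\cap G_2$ is complete and $|G_1|\ge 3$, then $G_1$ is $2$-connected, because a path that leaves $G_1$ and returns can be shortcut through $G_1\cap G_2$.
So in $(i)$ the graph $G-S$ is $2$-connected.
It has more than $\beta(n)-\frac52|S|\ge\beta(n-|S|)$ edges, and hence is exceptional.

In $(ii)$, a closed curve formed by the chord and an arc through $F$ splits $G$ into two smaller $2$-connected graphs $G_1$ and $G_2$ whose intersection is the chord.
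Each contains an edge of $F$.
As $|G_1|+|G_2|=n+2$, we have
$$e(G_1)+e(G_2)=e+1>\beta(n)+1\ge\beta(|G_1|)+\beta(|G_2|),$$
so one of them is exceptional.
\end{proof}

A face of $G$ is either \emph{short}, of length at most $6$, or \emph{long}, of length at least $8$.

\begin{definition}
A \emph{cluster} is a maximal set of short faces that is connected under adjacency.
For any set $A$ of faces, let $G_A$ be the union of their boundary cycles.
An edge of $G_A$ is an \emph{inner edge} of $A$ if both its faces are in $A$, and a \emph{boundary edge} of $A$ otherwise.
Let $\inn(A)$ and $\bd(A)$ be the numbers of inner and boundary edges.
The \emph{excess} of $A$ is
$$\eps(A)=\inn(A)-\sum_{F\in A}(2|F|-5).$$
\end{definition}

From $\sum_{F\in A}|F|=2\inn(A)+\bd(A)=2e(G_A)-\bd(A)$ we obtain
\begin{equation} \label{eq:excess}
\eps(A)=5|A|-3e(G_A)+\bd(A)
\qquad\text{and}\qquad
3|A|\le 2e(G_A)-\bd(A).
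\end{equation}
Sets of faces that span few vertices have small excess.

\begin{lemma} \label{lem:small}
Let $A$ be a nonempty set of faces with $G_A\ne G$.
Then $\bd(A)\ge 3$ and $\eps(A)\le |G_A|-4$.
If $\eps(A)=|G_A|-4$, then $G_A$ is a triangulation and $A$ consists of all but one of its faces.
\end{lemma}
\begin{proof}
Some face of $G$ is not in $A$, so there is a boundary edge.
Each vertex meets an even number of boundary edges, so these contain a cycle and $\bd(A)\ge 3$.
The plane graph $G_A$ has at most $2|G_A|-4$ faces, with equality only for a triangulation, and one of its faces is not in $A$.
By \eqref{eq:excess},
$2\eps(A)\le |A|-\bd(A)\le (2|G_A|-5)-3$,
and the lemma follows.
\end{proof}

In Section \ref{sec:large} we show that a cluster spanning at least seven vertices has excess at most $1$.
Together with Lemma \ref{lem:small}, this is all that the count in Section \ref{sec:2-connected} needs to know about clusters.

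\section{Paths and Ears} \label{sec:paths}

We need the lengths of paths in three graphs, shown in Figure \ref{fig:graphs}.
The graph $K_5^-$ is the complete graph on $\{1,\dots,5\}$ without the edge $45$.
The \emph{prism} consists of triangles $123$ and $456$ and edges $14$, $25$, $36$.
The \emph{double $K_4$} is the union of the complete graphs on $\{1,2,3,4\}$ and $\{1,2,5,6\}$, and its \emph{spine} is the edge $12$.

The only triangulation on five vertices is $K_5^-$.
There are two on six vertices, and their three missing edges form a matching and a path, respectively.
Since the prism is the complement of $C_6$, both contain a prism.

\begin{figure}[ht]
\centering
\tikzset{v/.style={circle,draw,fill=white,inner sep=1.2pt,font=\scriptsize}}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\begin{tikzpicture}[thick]
\node[v] (1) at (-1.2,0) {1}; \node[v] (2) at (1.2,0) {2};
\node[v] (4) at (0,0.5) {4}; \node[v] (3) at (0,1.25) {3};
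\node[v] (5) at (0,2.1) {5};
\draw (1)--(2)--(3)--(1)--(4)--(2)--(5)--(1) (4)--(3)--(5);
\end{tikzpicture}
&
\begin{tikzpicture}[thick]
\node[v] (1) at (-1.2,0) {1}; \node[v] (2) at (1.2,0) {2};
\node[v] (3) at (0,2.1) {3}; \node[v] (4) at (-0.45,0.45) {4};
\node[v] (5) at (0.45,0.45) {5}; \node[v] (6) at (0,1.2) {6};
\draw (1)--(2)--(3)--(1)--(4)--(5)--(6)--(4) (2)--(5) (3)--(6);
\end{tikzpicture}
&
\begin{tikzpicture}[thick]
\node[v] (1) at (0,2.1) {1}; \node[v] (2) at (0,0) {2};
\node[v] (3) at (-1.4,1.05) {3}; \node[v] (4) at (-0.55,1.05) {4};
\node[v] (5) at (0.55,1.05) {5}; \node[v] (6) at (1.4,1.05) {6};
\draw (1)--(2)--(3)--(1)--(4)--(2)--(5)--(1)--(6)--(2) (3)--(4) (5)--(6);
\end{tikzpicture}
\\
$K_5^-$ & prism & double $K_4$
\end{tabular}
\caption{The graphs of Lemma \ref{lem:paths}.}
\label{fig:graphs}
\end{figure}

\begin{lemma} \label{lem:paths}
Any two vertices of $K_5^-$ are joined by paths of lengths $2$, $3$, and $4$.
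Any two vertices of the prism are joined by paths of lengths $3$, $4$, and $5$, and so is every pair of vertices of the double $K_4$ other than its spine.
\end{lemma}
\begin{proof}
Up to symmetry there are three pairs to consider in each graph, one in each row of the following table of paths.
$$\begin{array}{l|l|l}
K_5^- & \text{prism} & \text{double } K_4\\ \hline
132,\ 1432,\ 14352 & 1452,\ 14652,\ 145632 & 1243,\ 15243,\ 156243\\
124,\ 1234,\ 12534 & 1254,\ 12364,\ 123654 & 3124,\ 31524,\ 315624\\
415,\ 4125,\ 41235 & 1325,\ 12365,\ 123645 & 3415,\ 34165,\ 341265
\end{array}$$
\end{proof}

Let $D$ be a cluster and let $X\subseteq V(G)$.
An \emph{ear} of $X$ in $D$ is a path of length at least $2$ that lies on a face in $D$ and meets $X$ in exactly its two ends.

\begin{lemma} \label{lem:ears}
Let $D$ be a cluster, and suppose that $G[X]$ shares an edge with $G_D$ but does not contain $G_D$.
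Then $X$ has an ear in $D$.
Moreover, if $x$ and $y$ are the ends of this ear and $\ell$ is its length, then either
\begin{enumerate}[$(i)$]
\item $\ell\in\{2,3,4\}$ and $G[X]$ has no $x$-$y$ path of length $7-\ell$, or
\item $xy$ is an edge of a $6$-face in $D$ and lies in no triangle of $G[X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sequence of successively adjacent faces in $D$, from one with an edge in $G[X]$ to one with a vertex outside $X$.
The first face in the sequence with a vertex outside $X$ also has an edge in $G[X]$, and so contains an ear.
As the face is short, $\ell\le 5$, and $\ell=5$ only if the face consists of the ear and the edge $xy$.
An $x$-$y$ path of length $7-\ell$ in $G[X]$ would complete a $C_7$.
\end{proof}

\section{Large Clusters} \label{sec:large}

\begin{lemma} \label{lem:key}
If $D$ is a cluster with $|G_D|\ge 7$, then $\eps(D)\le 1$.
\end{lemma}
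\begin{proof}
Suppose not, and let $A$ be a minimal subset of $D$ with $\eps(A)\ge 2$.
Inner and boundary edges will be those of $A$.
Removing from $A$ a face $F$ with $d$ inner edges changes the excess by $2|F|-5-d$, so minimality gives $2|F|-4\le d\le |F|$.
That is,
\begin{equation} \label{eq:core}
\parbox{0.8\textwidth}{each face in $A$ is a triangle with at most one boundary edge, or a $4$-face with no boundary edge.}
\end{equation}

\begin{claim} \label{claim:exceptional}
No edge of $G_D$ lies in an exceptional subgraph of $G$, and every face in $D$ is an induced cycle.
\end{claim}
\begin{proof}
The second statement follows from the first by Lemma \ref{lem:reductions}$(ii)$.
Let $T$ be an exceptional subgraph sharing an edge with $G_D$.
If $|T|=6$, then $T$ contains a prism and each edge of $T$ is in a triangle, so neither outcome of Lemma \ref{lem:ears} is possible for $X=V(T)$.

So $T\cong K_5^-$.
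Let $Y$ be the set of vertices outside $T$ with at least two neighbors in $T$, and let $X=V(T)\cup Y$.
The neighbors in $T$ of a vertex $y\in Y$ lie on one triangular face of $T$.
There are exactly two of them, since we have just seen that $T$ lies in no six-vertex triangulation.
For the same reason $G-y$ is not exceptional, so $y$ has degree at least $3$ in $G$ by Lemma \ref{lem:reductions}$(i)$.

By Lemma \ref{lem:paths}, each $y\in Y$ is joined in $G[X]$ to each vertex of $T$ by paths of lengths $3,4,5$.
Since $y$ has a neighbor of degree $4$ in $T$, it is also joined to each other vertex of $Y$ by paths of lengths $3,4,5,6$.
In particular $Y$ is independent, and so every edge of $G[X]$ is in a triangle.
An ear of $X$ with both ends in $T$ has length at least $3$, by the choice of $Y$, and its ends are joined in $T$ by paths of lengths $3$ and $4$.
Again neither outcome of Lemma \ref{lem:ears} is possible, and hence $G_D\subseteq G[X]$.

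A face in $A$ through $y\in Y$ must now use both edges from $y$ to $T$.
Only one face of $G$ can do so, as $y$ has degree at least $3$, so both would be boundary edges, contrary to \eqref{eq:core}.
Thus $|G_A|\le 5$, and Lemma \ref{lem:small} gives the contradiction $\eps(A)\le 1$.
\end{proof}

\begin{claim} \label{claim:prism}
$G_A$ contains no prism.
\end{claim}
\begin{proof}
Otherwise apply Lemma \ref{lem:ears} to the vertex set of the prism.
By Lemma \ref{lem:paths}, outcome $(ii)$ holds for some edge $xy$ and $6$-face $F$.
Nonadjacent vertices of the prism have a common neighbor, so $xy$ is an edge of the prism, and hence a boundary edge of a face in $A$.
That face is a triangle by \eqref{eq:core}, and its third vertex is not on the induced cycle $F$.
This extends $F$ to a $C_7$.
\end{proof}

In the next two claims $F=x_1x_2x_3x_4x_1$ is a $4$-face in $A$, and $F_i$ is the other face containing $x_ix_{i+1}$, with indices modulo $4$.
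By \eqref{eq:core}, each $F_i$ is in $A$.

\begin{claim} \label{claim:wheel}
No vertex is adjacent to all four vertices of $F$.
\end{claim}
\begin{proof}
Suppose that $p$ is.
Then $F$ and $p$ form a wheel, and $F_i$ lies within the face $px_ix_{i+1}$ of this wheel.
If $F_i$ contains $p$ then, being induced, it is that triangle.
Otherwise it provides a detour from $x_i$ to $x_{i+1}$ through one or two vertices inside that triangle.
Given two such detours, we could use one or both to lengthen $F$ to a $6$-cycle, and then insert $p$ into an unused edge of $F$ to get a $C_7$.
So we may assume that $F_1,F_2,F_3$ all contain $p$.
Then $x_2$ and $x_3$ have degree $3$, only five edges meet $\{x_2,x_3\}$, and the neighbors $x_1,x_4,p$ of this set are pairwise adjacent.
By Lemma \ref{lem:reductions}$(i)$, $G-\{x_2,x_3\}$ is exceptional.
It contains $x_4x_1$, contrary to Claim \ref{claim:exceptional}.
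\end{proof}

\begin{claim} \label{claim:triangles}
Every face in $A$ is a triangle.
\end{claim}
\begin{proof}
Let $t(F)$ be the number of indices $i$ for which $F_i$ is a triangle, and call the third vertex of such a triangle its \emph{apex}.
The apexes are not on $F$, since $F$ is induced, and three distinct apexes would extend $F$ to a $C_7$.
By Claim \ref{claim:wheel}, each apex serves either one edge or two consecutive edges of $F$.
So if $t(F)\ge 3$, then there are exactly two apexes, and $t(F)-2$ pairs of triangles with a common apex.
In this case we call these pairs the \emph{diamonds} of $F$.

We show that no other triangle in $A$ is adjacent to a triangle of a diamond.
By symmetry, let the diamond be $\{F_1,F_2\}$ with apex $p$, and let $F_3$ have apex $r\ne p$.
A further triangle would contain $px_1$ or $px_3$.
Both edges lie on the $6$-cycle $x_1px_2x_3rx_4x_1$ or the $6$-cycle $x_1x_2px_3rx_4x_1$, so the third vertex of the triangle is $r$ or is on $F$.
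It is not $x_2$, as the triangle is not $F_1$ or $F_2$; it is not $x_1$ or $x_3$, as $F$ is induced; and it is not $x_4$, by Claim \ref{claim:wheel}.
If it is $r$, then the triangles $x_1x_2p$ and $x_4x_3r$ and the edges $x_1x_4$, $x_2x_3$, $pr$ form a prism, contrary to Claim \ref{claim:prism}.

Let $Q$ be the set of $4$-faces in $A$, and suppose that they have $k$ distinct diamonds in all.
By the last paragraph these are pairwise disjoint, and each has one middle edge and four edges lying on no other triangle in $A$.
A diamond of $F$ shares two of these four edges with $F$, so $\sum_{F\in Q}(t(F)-2)\le 2k$.
Remove $Q$ and all the diamonds from $A$.
The inner edges that are lost are the $k$ middle edges and the edges of the faces in $Q$, so their number is
$$k+\sum_{F\in Q}\Bigl(t(F)+\frac{4-t(F)}{2}\Bigr)=k+3|Q|+\frac12\sum_{F\in Q}(t(F)-2)\le 2k+3|Q|.$$
The sum in the definition of excess falls by exactly $2k+3|Q|$.
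Hence the excess does not decrease, and $Q=\emptyset$ by the minimality of $A$.
\end{proof}

Now $\inn(A)=|A|+\eps(A)>|A|$, so some triangle $abc$ in $A$ has three inner edges.
Let $abp$, $bcq$, $car$ be the adjacent triangles in $A$.
We use the following observation twice.
If a triangle in $A$ contains both edges of a $6$-cycle $C$ at a vertex $v$, then $G_A$ contains a chord of $C$ at $v$.
Indeed, by \eqref{eq:core} one of the two edges lies on a second triangle in $A$, whose third vertex is on $C$ because $G$ is $C_7$-free.

\medskip
{\it Case} 1. $p$, $q$, $r$ are distinct.

The $6$-cycle $apbqcra$ has a chord in $G_A$ at each of $p,q,r$.
These chords all lie on the same side of the cycle, since the four triangles fill the other side.
If $pc$ is one of them, then planarity excludes $qa$ and $qr$, so the chord at $q$ is $qp$.
Thus in any case $p$ is adjacent in $G_A$ to $q$ or $r$, and symmetrically for $q$ and for $r$.
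So we may assume that $pq$ and $qr$ are edges of $G_A$.
Then the triangles $pab$ and $qrc$ and the edges $pq$, $ar$, $bc$ form a prism, contrary to Claim \ref{claim:prism}.

\medskip
{\it Case} 2. Two of $p,q,r$ coincide, say $p=r$.

Then $a$ has degree $3$, and $q\ne p$ because $G\ne K_4$.
By \eqref{eq:core} and the symmetry between $b$ and $c$, we may assume that $A$ contains a triangle $bqs$ with $s\ne c$.
Here $s\ne a$, as $a$ is not adjacent to $q$.
Also $s\ne p$, or else $\{a,b,c,p,q\}$ would induce $K_5^-$, contrary to Claim \ref{claim:exceptional}.
So $bsqcapb$ is a $6$-cycle, and its chord at $s$ in $G_A$ is $sp$ or $sc$.
If it is $sp$, then the triangles $pac$ and $sbq$ and the edges $ps$, $ab$, $cq$ form a prism, contrary to Claim \ref{claim:prism}.

So it is $sc$, and $X=\{a,b,c,p,q,s\}$ spans a double $K_4$ with spine $bc$.
Any two vertices of $X$ have a common neighbor in $X$, so by Lemmas \ref{lem:paths} and \ref{lem:ears}, $X$ has an ear in $D$ with ends $b$ and $c$.
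The face carrying this ear is induced, so it contains the edge $bc$ and is $abc$ or $bcq$.
But neither of these has a vertex outside $X$, a contradiction.
\end{proof}

\section{The $2$-Connected Case} \label{sec:2-connected}

\begin{proof}[Proof of Theorem \ref{main good}]
We show that the minimal counterexample $G$ satisfies $24f-17e+6n\le 0$.
By Euler's formula this says that $7e\le 18n-48$, which contradicts $e>\beta(n)$.

The other face at a boundary edge of a cluster is long.
So if $G_D=G$ for some cluster $D$, then every face outside $D$ accounts for at least eight boundary edges, and \eqref{eq:excess} gives
$$\eps(D)\ge 5f-3e=2e-5n+10>2,$$
contrary to Lemma \ref{lem:key}.
Hence $G_D\ne G$ for every cluster $D$.

A \emph{piece} is either a graph $H=G_D$ for a cluster $D$, in which case we set $f(H)=|D|$ and $\bd(H)=\bd(D)$, or a single edge between two long faces, in which case we set $f(H)=0$ and $\bd(H)=2$.
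The pieces partition $E(G)$, and $\sum_H\bd(H)$ is the total length of the long faces.
A \emph{junction vertex} is a vertex in two or more pieces.
Let $j(H)$ be the number of junction vertices in $H$.
Since $G$ is $2$-connected and $H\ne G$, we have $j(H)\ge 2$.
Define
$$g(H)=24\Bigl(f(H)+\frac{\bd(H)}{8}\Bigr)-17e(H)+6\Bigl(|H|-\frac{j(H)}{2}\Bigr).$$

If $H$ is a single edge, then $g(H)=-5$.
If $H=G_D$, then $H$ is connected and has a face that is not in $D$, so $|H|\le e(H)-|D|+1$ by Euler's formula.
Using \eqref{eq:excess} and $\bd(D)\ge 3$, we get
\begin{align*}
g(H)&\le 18|D|-11e(H)+3\bd(D)+6-3j(H)\\
&=3\eps(D)+\bigl(3|D|-2e(H)\bigr)+6-3j(H)\\
&\le 3\bigl(\eps(D)+1-j(H)\bigr).
\end{align*}
Call $H$ \emph{bad} if $g(H)>0$, and let $m$ be the number of bad pieces.
A bad piece $H=G_D$ has $\eps(D)\ge j(H)\ge 2$.
So by Lemmas \ref{lem:key} and \ref{lem:small}, $\eps(D)=j(H)=2$, and $D$ consists of all but one of the faces of the six-vertex triangulation $H$.
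In particular $g(H)\le 3$, and so $\sum_H g(H)\le 3m$.

The remaining face of a bad piece is a triangle $xyz$ in which some vertex, say $y$, is not a junction vertex.
The path $xyz$ then lies on a long face $F$ of $G$; in the language of \cite{SWY}, it is a bad cherry.
Choose one such path for each bad piece.
These paths are edge-disjoint, so we can replace those on $F$ one at a time by the corresponding edges $xz$, shortening the cycle by one at each step.
As the length never equals $7$, at most $|F|-8$ of the paths lie on $F$.
Thus, if there are $L$ long faces, then $\sum_H\bd(H)\ge 8L+m$.
Finally, $\sum_H f(H)=f-L$, and every vertex contributes at least $1$ to $\sum_H(|H|-j(H)/2)$.
Therefore
$$24f+3m-17e+6n\le\sum_H g(H)\le 3m,$$
as required.
\end{proof}

\section{The Main Proof} \label{sec:main proof}

\begin{proof}[Proof of Theorem \ref{main}]
Graphs attaining the bound were constructed in Section \ref{sec:introduction}.
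Now let $G$ be any $C_7$-free planar graph on $n\ge 12$ vertices; we show that $e(G)\le\beta(n)$.
By adding bridges we may assume that $G$ is connected.
Let its blocks (maximal connected subgraphs without a cut vertex) have orders $n_1,\dots,n_k$ and sizes $e_1,\dots,e_k$, so that $\sum_i(n_i-1)=n-1$.
By planarity and by Theorem \ref{main good}, respectively,
$$e_i\le\begin{cases}
\frac52(n_i-1)-\frac12 & \text{if } 2\le n_i\le 6,\\[2pt]
\frac52(n_i-1)-\frac32+\frac{1}{14}(n_i-40)^+ & \text{if } n_i\ge 7.
\end{cases}$$
Since $n\ge 12$, either $k\ge 3$ or some $n_i\ge 7$.
As $\sum_i(n_i-40)^+\le(n-40)^+$, summing gives
$$e(G)\le\frac52(n-1)-\frac32+\frac{(n-40)^+}{14}=\beta(n).$$
For $n\ge 40$ we have $\beta(n)=\frac{18n-48}{7}$.
For $n=39$ we have $e(G)\le\lfloor\beta(39)\rfloor=93<\frac{18\cdot 39-48}{7}$.
\end{proof}

\section{Future Work} \label{sec:future work}

The last proof also shows that $\ex_{\cP}(n,C_7)=\lfloor\frac{5n-8}{2}\rfloor$ for $12\le n\le 40$.
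This value is attained by copies of $K_4$ sharing an edge, together with one triangle on that edge if $n$ is odd.
It is natural to ask for which larger $n$ the value $\lfloor\beta(n)\rfloor$ is attained.

For the $8$-cycle, the conjecture of Ghosh et al.\ predicts the bound $\frac{21}{8}n-\frac{27}{4}$, while Bai, Liu, Nie, and Zhang \cite{BLNZ} have given a computer-assisted proof that $\ex_{\cP}(n,C_8)\le\frac{69}{25}(n-2)$ for $n\ge 8$.
We do not know whether an analogue of Lemma \ref{lem:key}, with suitable weights on the faces of length at most $7$, can close this gap.

\end{document}
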